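\documentclass{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}
\newcommand{\tS}{\widetilde\Sigma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}

\begin{document}
\title{Classification of Flat Virtual Tangles by Minimal Canonical Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chu classified flat virtual tangles without closed components by canonical diagrams. These diagrams can be exponentially larger than necessary, and their construction does not apply to round knots or links.

We give canonical diagrams for all flat virtual tangles, framed or unframed, with any number of closed components. Each has the least possible number of crossings and the least possible genus, and can be computed from any other diagram in polynomial time. In particular, equivalence of flat virtual knots and links is decidable in polynomial time. The canonical diagram of a flat virtual pure braid is a shortest word for that braid.
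\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Flat virtual knots~\cite{Kau}, also called virtual strings~\cite{Tur}, are what remains of virtual knots when one forgets which strand is over. A \emph{flat virtual tangle diagram} is a directed graph, not necessarily planar, with univalent \emph{ends} and tetravalent \emph{crossings}; circles without vertices are allowed. The half-edges at a crossing are cyclically ordered, and opposite ones form in-out pairs. Going straight through the crossings traces out the components, which are \emph{strands} and \emph{closed components}. The strands are ordered. The closed components carry labels, which may repeat, so that both ordered and unordered links are covered.

\emph{Framed} flat virtual tangles are diagrams modulo the flat Reidemeister moves R2 and R3. In the \emph{unframed} version R1 is allowed as well. A tangle is \emph{pure} if it has no closed components.

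A diagram $D$ lies on its \emph{Carter surface} $\Sigma(D)$. To build it, thicken $D$ using the cyclic orders, give each end a boundary circle of its own, and cap off all other boundary circles. The \emph{genus} of $D$ is the total genus of $\Sigma(D)$.

Chu~\cite{Chu} classified pure tangles by making a diagram descending and then sorting it until every strand passes first over and then under. This sorting can increase the number of crossings exponentially (Section~\ref{sec:examples}). It also depends on the strands having a beginning, and Chen remarks in his tabulation of flat knots that it is not clear how to adapt it to round knots~\cite[Section 3]{Chen}.

For round diagrams, the known approach goes through curves on surfaces~\cite{CKS}. Ilyutko, Manturov and Nikonov~\cite{IMN} proved uniqueness of the representative of least genus. Using this and work of Hass and Scott~\cite{HS}, Cahn~\cite{Cahn} showed that any two minimal diagrams of a flat knot are related by R3 moves. Freund~\cite{Fre} extended this to connected links without parallel components; for general links it is false (see~\cite{Fre}). These results decide equivalence by a search through an R3 orbit, which can be exponentially large. Souto and Vo~\cite{SV} decide in polynomial time whether two curves on a \emph{fixed} surface differ by a mapping class. The degree of their polynomial grows with the genus, however, and the genus of a flat knot can be proportional to its crossing number.

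Our main result removes both limitations of Chu's theorem, and needs no search through the R3 orbit. The \emph{size} of a diagram is its number of crossings plus its number of components.

\begin{thm}[Classification of Flat Virtual Tangles]\label{thm:main}
Framed flat virtual tangles, with any numbers of strands and closed components, are in bijection with the \textbf{canonical diagrams} of Definition~\ref{def:canonical}. Unframed flat virtual tangles are in bijection with the canonical diagrams without kinks. In both versions:
\begin{enumerate}
\item the canonical diagram of a tangle has both the fewest crossings and the least genus among all its diagrams;
\item it can be computed from any diagram $D$ of the tangle in time polynomial in the size of $D$.
\end{enumerate}
In particular, equivalence of flat virtual knots, links and tangles is decidable in polynomial time.
\end{thm}

Part (1) includes Freund's conjecture~\cite[Section 5]{Fre} that crossing number and genus can always be minimized together.

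For pure tangles, the canonical diagrams are described, as in~\cite{Chu}, by what they do not contain. Call a pure diagram \emph{taut} if, in the universal cover of its Carter surface, no lift of a strand crosses itself and no two lifts cross twice. Now walk along the strands in order, cutting out each crossing when it is first reached. A crossing is \emph{legal} if, when we reach it, it is not the corner of a triangle of lifts lying on our left. There is one explicit exception to this rule, for spirals; the precise statement is Definition~\ref{def:legal}.

\begin{thm}[Minimal Classification of Pure Tangles]\label{thm:pure}
Unframed flat virtual pure tangles are in bijection with the taut diagrams all of whose crossings are legal. Framed ones are in bijection with these diagrams together with an integer on each strand.
\end{thm}

The flat virtual pure braid group $F\!P_n$ has generators $\sigma_{ij}$ and, for distinct indices, relations
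\[
\sigma_{ij}\sigma_{ji}=1,\qquad
\sigma_{ij}\sigma_{ik}\sigma_{jk}=\sigma_{jk}\sigma_{ik}\sigma_{ij},\qquad
\sigma_{ij}\sigma_{kl}=\sigma_{kl}\sigma_{ij}.
\]

\begin{thm}[Shortest Normal Forms for Braids]\label{thm:braids}
The canonical diagram of $\beta\in F\!P_n$ is the diagram of a shortest word for $\beta$. In particular, $F\!P_n$ injects into flat virtual pure tangles, and shortest words can be found in time polynomial in $n$ and the length of the input.
\end{thm}

The injectivity was conjectured in~\cite{Chu}. It can also be deduced by combining Chu's theorem with a theorem of Chterental~\cite{Cht}, in the form given by Bar-Natan, Dancso and van der Veen~\cite{BDV}. What we add is that the normal form is itself a braid word, and a shortest one.

Sections~\ref{sec:taut} and~\ref{sec:reduce} adapt known arguments~\cite{Kup,IMN,dGS} to framed tangles. They reduce the problem to choosing one minimal position for a system of curves, in a way that does not depend on any marking of the surface. Making that choice, and making it quickly, is the new part of the paper. The idea of letting the order along the strands govern the choice comes from~\cite{Chu}.

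\section{Classification of Flat Virtual Tangles}

\begin{convention}
We write the proofs for the framed version. For the unframed version, read ``homotopy'' for ``regular homotopy'', set all kink numbers to zero, and replace figure-eights by circles. Surfaces are compact and oriented, diffeomorphisms preserve orientation, and homotopies fix endpoints. A closed curve is \emph{essential} if it is not contractible.
\end{convention}

\subsection{Taut Systems and Their Cables}\label{sec:taut}

A \emph{system} $\gamma$ on a surface $\Sigma$ is a generic immersion of finitely many circles and arcs, with the arcs ending at distinct points of $\partial\Sigma$. All the notions below are applied to each component of $\Sigma$ separately. So let $\Sigma$ be connected and not a sphere, with universal cover $\tS$ and deck group $\Gamma$.

Give a torus a flat metric. Give any other $\Sigma$ a hyperbolic metric with strictly convex (possibly empty) boundary. In the hyperbolic case the closure of $\tS$ in the closed Poincar\'e disc is a disc, and we call its boundary \emph{the circle}.

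\begin{defn}
A \emph{line} is a complete lift to $\tS$ of an arc or of an essential closed component. Lifts of a closed component are maps $\R\to\tS$, up to integer shift of the parameter. In the hyperbolic case a line has two ends on the circle, and two lines are \emph{linked} if their four ends are distinct and alternate. On the torus, two lines are linked if their directions are not parallel. Let $\lambda(\gamma)$ be the number of $\Gamma$-orbits of linked pairs.

A system is \emph{basic} if its closed components are essential, are not proper powers, and are pairwise non-homotopic as unoriented curves. It is \emph{taut} if, in addition, its lines are embedded and any two meet at most once.
\end{defn}

We use the following standard facts. Linking is preserved by homotopy, and linked lines must meet. Distinct lines of a basic system on a hyperbolic surface have no end in common. Every basic system is homotopic to a taut one, obtained by perturbing geodesics. Two lines of a taut system meet exactly when they are linked. Consequently a basic system is taut if and only if it has exactly $\lambda(\gamma)$ crossings.

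Consider an arc or an essential closed component. Its \emph{kink number} $r$ is the sum of the signs of the frames $(\gamma'(s),\gamma'(t))$ over all double points $\gamma(s)=\gamma(t)$ for which the loop from $s$ forward to $t$ is contractible. It is unchanged by R2 and R3, and changes by $\pm1$ under R1. By the Whitney trick, a regular homotopy can slide kinks along a curve, and create or cancel opposite kinks. Hence homotopic curves with the same kink number are regularly homotopic.

On a sphere there are just two regular homotopy classes of closed curves, the circle and the figure-eight. They are distinguished by the parity of the number of double points.

\begin{defn}
A \emph{weighted core} is a taut system with an integer $r$ on each arc and a nonempty unordered list of triples $(\text{label},d,r)$, $d\ne0$, on each closed component. We allow a closed component to be reversed, changing the signs of its $d$'s.

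A \emph{cable} of the core is obtained as follows. Replace each closed component by curves lying side by side, one for each triple. Each such curve runs $d$ times around, and closes up with $|d|-1$ extra crossings. Then give every component $|r|$ kinks with the sign of $r$.
\end{defn}

\begin{lem}\label{lem:cable}
A system without contractible closed components is regularly homotopic to a cable. The homotopy class of the core and its weights are determined by the regular homotopy class of the system. The cable has the fewest crossings in that class.
\end{lem}

\begin{proof}
For the first two statements, take as core the arcs and the distinct primitive roots of the closed components, and as weights the exponents and the kink numbers.

The cable has $\lambda(\gamma)+\sum(|d|-1)+\sum|r|$ crossings. Any system in the class has at least $\lambda(\gamma)$ crossings between linked lines, and at least $\sum|r|$ crossings of a line with itself. It remains to find $\sum(|d|-1)$ crossings between distinct unlinked lines.

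Let $m$ be a line of a component of class $g^d$, with $d>1$. For $0<j<d$, the lines $m$ and $g^jm$ project to closed curves in the annulus $\tS/\langle g^d\rangle$. These curves meet. Otherwise one would lie above the other, which is impossible since $g^j$ acts with finite order and preserves each end of the annulus. Being homologous, they meet at least twice. This gives $2(d-1)$ ordered pairs of distinct parameters with the same image in $\Sigma$, hence at least $d-1$ crossings.
\end{proof}

Given a taut system $C$, the \emph{length} of a path in general position is its number of intersections with $C$. The length of a free homotopy class is the least length of a curve in it.

\begin{lem}\label{lem:length}
Let $\sigma$ be an essential closed curve, shortest in its class. A complete lift $\tilde\sigma$ meets each line linked with it once, and meets no other line. Hence the length of a class depends only on the homotopy class of the taut system $C$.
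\end{lem}

\begin{proof}
A shortest path in $\tS$ meets each line $m$ at most once. Indeed, suppose it meets $m$ successively at $x$ and $y$. Every line crossing $m$ between $x$ and $y$ separates these points, and so meets the path between them. Rerouting that part of the path alongside $m$ therefore shortens it.

Let $\sigma$ have length $\ell$, and let $g\in\Gamma$ translate $\tilde\sigma$ by one period. A path from $v$ to $g^kv$ projects to a curve of degree $k$ in the annulus $\tS/\langle g\rangle$. The oriented smoothing of this curve contains at least $k$ essential simple curves, so the path has length at least $k\ell$. Thus all subpaths of $\tilde\sigma$ are shortest, and $\tilde\sigma$ meets each line at most once.

It must meet the linked lines. It meets any other line an even number of times or, by periodicity, infinitely often, and therefore not at all. So $\ell$ is the number of $\langle g\rangle$-orbits of lines linked with $\tilde\sigma$.
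\end{proof}

We say that $C$ \emph{fills} if every essential closed curve meets it, or equivalently if its faces are discs. By Lemma~\ref{lem:length}, every essential closed curve is then linked with a line, and so meets every system homotopic to $C$ or to a cable of $C$.

\subsection{Reducing the Surface}\label{sec:reduce}

A \emph{drawing} is a pair $X=(\Sigma,\gamma)$ in which $\gamma$ is an oriented, labelled system meeting every component of $\Sigma$, and each boundary circle contains exactly one endpoint. We consider drawings up to diffeomorphism and regular homotopy. Neither operation changes the framed tangle that $\gamma$ represents.

To \emph{compress} a drawing, take any representative and a simple closed curve that misses $\gamma$ and does not bound a disc missing $\gamma$. Cut along the curve, cap off both sides, and discard any component that misses $\gamma$. This leaves the diagram unchanged, does not raise the genus, and strictly lowers the nonnegative integer
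\[
c(X)=\operatorname{genus}(\Sigma)+\#\{\text{components of }\gamma\}-\#\{\text{components of }\Sigma\}.
\]
A \emph{descendant} is the result of zero or more compressions. A drawing is \emph{irreducible} if it has no compression. Note that $\Sigma(D)$ is a descendant of every drawing with diagram $D$.

\begin{lem}\label{lem:irreducible}
A drawing on a connected surface is irreducible if and only if it is a single curve on a sphere or a cable of a filling core.
\end{lem}

\begin{proof}
A single curve on a sphere is irreducible. In any other drawing, a contractible closed component can be made small and split off by a compression. If there is no such component, the drawing is a cable. If its core does not fill, then some face contains an essential simple curve, and we can compress. If the core fills, a simple closed curve missing a representative must bound a disc, and this disc can contain no component.
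\end{proof}

\begin{prop}\label{prop:unique}
Every drawing has a unique irreducible descendant. Two diagrams represent the same tangle if and only if their Carter surfaces have the same irreducible descendant.
\end{prop}

\begin{proof}
We induct on $c(X)$, and may assume that $\Sigma$ is connected. It suffices to find one drawing $R$ that is a descendant of every compression of $X$.

Call a closed component \emph{loose} if it is contractible or if its lines are linked with no line. An essential loose component is homotopic to a power of a simple geodesic that crosses no other geodesic of $\gamma$. Put each loose component on a sphere of its own, as a circle or a figure-eight according to its parity. Let $F$ be a regular neighbourhood of the union of $\partial\Sigma$ and the geodesics of the other components. Draw those components in $F$, along their geodesics and with their kink numbers, and cap off $\partial F\setminus\partial\Sigma$. Together with the spheres, this is $R$. On a torus, the capped surface is either absent or the whole torus, so the choice of geodesics does not matter.

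Let $X_1$ be the compression of a representative of $X$ along $s$. If $s$ is contractible, it merely splits off some contractible components. Straightening the other components and compressing further gives $R$.

If $s$ is essential, apply an ambient isotopy to make it a geodesic. The pieces of $\Sigma$ cut along $s$ are locally convex and $\pi_1$-injective. So we can straighten the components within these pieces, by regular homotopies that keep the kinks, and these homotopies survive in $X_1$. The components that are not loose are carried into $F$, which we may take disjoint from $s$. The loose ones are carried into disjoint discs and annuli outside $F$. Compress along the boundaries of $F$ and of these discs and annuli, and then separate any curves that share a sphere. The result is again $R$.

For the second statement, let $D'$ be obtained from $D$ by R3 or by a move that removes crossings. The move can be performed on $\Sigma(D)$, so $\Sigma(D')$ is a descendant of $\Sigma(D)$. Hence the irreducible descendant is an invariant of the tangle. It also determines the tangle, since it represents it.
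\end{proof}

By Lemmas~\ref{lem:cable} and~\ref{lem:irreducible}, what remains is to choose one taut diagram for each filling core, given up to homotopy and diffeomorphism.

\subsection{The Sorting Map}

An \emph{ordered system} is a taut filling system whose arcs are oriented and linearly ordered, on a surface all of whose components have boundary. Any number of endpoints may now lie on one boundary circle.

The \emph{active arc} is the first arc that has a crossing. It depends only on the homotopy class. If there is no active arc, then there are no closed components either, because the system fills.

Let $p$ be the initial point of the active arc, and let $x$ be the first crossing on it. To \emph{peel} the system, remove from the surface a thin half-disc containing the segment from $p$ to $x$. This shortens the active arc, and cuts the other branch through $x$. If that branch belongs to an arc, its two parts take that arc's place in the order. If it belongs to a closed component, we get a new arc, which we put last and orient so that it starts on the left of the active arc.

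The peeled system is again an ordered system, since its lines are disjoint parts of the old lines. Repeated peeling removes all the crossings, one at a time.

Write $(x,y)$ for the open clockwise interval of the circle from $x$ to $y$. Fix a lift $a$ of the active arc, running from $q$ to $z$. Finitely many lines are linked with $a$. Each has a \emph{left end} in $(q,z)$ and a \emph{right end} in $(z,q)$. The \emph{nearest} of these lines is the one whose left end comes first after $q$.

\begin{defn}\label{def:legal}
The \emph{leading line} is defined as follows.
\begin{itemize}
\item \emph{Ordinary case:} the left end of the nearest line is not in the orbit $\Gamma q$. The leading line is then the nearest line.
\item \emph{Spiral case:} that end is $gq$ for some $g\in\Gamma$, so that the nearest line is $ga$. The leading line is then the last of $ga,g^2a,\dots$ that is linked with $a$.
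\end{itemize}
The first crossing on the active arc is \emph{legal} if the first line met by $a$ is the leading line. Any other crossing is legal if it is legal in this sense when its turn comes to be peeled. An ordered system is \emph{sorted} if all its crossings are legal.
\end{defn}

\begin{rem}
Let $b$ be the first line met by $a$. Another line crossing $a$ is nearer than $b$ exactly when it crosses $b$ on the left of $a$. So in the ordinary case, legality means that there is no triangle on the left of $a$ with a corner at $a\cap b$.
\end{rem}

\begin{prop}\label{prop:sort}
Every ordered system is homotopic to a sorted one. Homotopic sorted systems have the same diagram, compatibly with the correspondence between their oriented components.
\end{prop}

The \emph{sorting map} sends an ordered system to this diagram. The definitions use only the action of $\Gamma$ on the cyclically ordered ends of the lines, so the map is also invariant under diffeomorphisms.

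\subsection{The Sorting Map is Well-Defined}

The main point is that the leading line can be brought to the front, at all lifts of $p$ at once, without creating crossings. We first describe the spiral case.

\begin{lem}\label{lem:spiral}
In the spiral case, $q$ and $z$ lie in the same interval $I$ between the fixed points of $g$. There is a clockwise coordinate $I\cong\R$ in which $g(s)=s+1$, $z=0$ and $q=t$, where $t>1$ and $t\notin\Z$. The leading line is $g^ka$, where $k=\lfloor t\rfloor$. Moreover:
\begin{itemize}
\item[(P1)] for $j\in\Z$, no line has one end in $(j,t+j)$ and the other in $(t+j,t+j+1)$;
\item[(P2)] no line has one end in $(t-1,t)$ and the other in $[t,t+k)$.
\end{itemize}
\end{lem}

\begin{proof}
If the fixed points of $g$ separated $q$ from $z$, then $a$ and $ga$ would be unlinked. The points $q,gq,z,gz$ are in clockwise order, and $g$ moves all of $I$ in one direction. So their order in $I$ is either $q<gq<z<gz$ or $z<gz<q<gq$. In the first case some $g^{-j}a$, $j\geq1$, has one end in $(q,gq)$ and the other before $q$, and is nearer than $ga$. So the second case holds. This gives the coordinate, and identifies the leading line because $g^ja$ has ends $j$ and $t+j$.

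For $j=0$, (P1) says that $ga$ is nearest, and the other cases are translates of this one. For (P2), let $0\leq j<k$. Then $(t-1,t)\subset(j,t+j)$, and the line ending at $t+j$ has its other end at $j<t-1$. Now apply (P1).
\end{proof}

\begin{lem}\label{lem:ABC}
Let $b$ be the leading line, with right end $w$ and left end $u$. Then:
\begin{itemize}
\item[(A)] no line has one end in $(w,q)$ and the other in $(q,u)$;
\item[(B)] no $h\in\Gamma$ has $hw\in(w,q)$ and $hq\in(q,u]$;
\item[(C)] no $h\in\Gamma$ has $hb=a$ and $hq\in(q,u]$.
\end{itemize}
\end{lem}

\begin{proof}
The points $w,q,u,z$ are in clockwise order.

\emph{Ordinary case.} Here $hq\ne u$ for every $h$, and no line linked with $a$ has an end in $(q,u)$. This gives (A). It also gives (C), since $hb=a$ implies that $ha$ is linked with $a$.

Suppose that $h$ violates (B). The line $ha$ has an end in $(q,u)$, so it is not linked with $a$, and $hz\in(q,z)$. Since $hq,hu,hz,hw$ are in clockwise order, the points $hq,hu,hz$ lie in $(q,z)$ in that order. Thus $hb$ is linked with $a$. It is different from $b$, so $u$ precedes $hu$. We obtain the clockwise order
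\[
hq,\ u,\ hu,\ hz,\ w.
\]
So $b$ is linked with $ha$ and is nearer to $hq$ than $hb$ is, a contradiction.

\emph{Spiral case.} Here $w=k$, $q=t$ and $u=t+k$. Statement (A) follows from (P2). In (C) we would have $h=g^{-k}$, but $g^{-k}q=t-k$ is not in $(t,t+k]$.

Suppose that $h$ violates (B). If $hq=t+j$ for an integer $j\geq1$, then $h=g^j$ and $hw=k+j>t$, which is false. So
\[
j<k<hw<t\leq t+j<hq<t+j+1\qquad\text{for some }0\leq j<k.
\]
We claim that $hz\notin[j,hq]$. By (P1) for the line $ha$, it is not in $(j,t+j)$. It is not $j$, because $h\ne g^j$. And it is not in $[hw,hq]$, because $z\notin[w,q]$. This proves the claim, and so $j\in(hz,hq)$.

Therefore the line $h^{-1}g^ja$ has one end, $h^{-1}(j)$, in $(0,t)$. Its other end, $h^{-1}(t+j)$, is in $(k,t)\subset(t-1,t)$. By (P1) with index $-1$, the first end is not in $(0,t-1)$. Nor is it $t-1$, since it is a terminal end and $t-1$ is an initial end. So $h^{-1}(j)\in(t-1,t)$. As $w\in(j,hq)$, it follows that $h^{-1}w\in(t-1,t)$.

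Finally, (A) for the line $hb$ gives $hu\notin(q,u)$, and $hu\neq u$ because $h\ne1$. Hence $u\in(hq,hu)$, that is, $h^{-1}u\in(t,t+k)$. The line $h^{-1}b$ now contradicts (P2).
\end{proof}

\begin{lem}\label{lem:key}
An ordered system $\gamma$ with $N>0$ crossings is homotopic to a taut system in which the first crossing on the active arc is legal.
\end{lem}

\begin{proof}
Choose a point $p^*\in\partial\Sigma$ just to the right of $p$, with no endpoint in between. Let $q^*$ be its lift just before $q$. Pull the component covered by $b$ to $p^*$, in such a way that $b$ is pulled to $q^*$, and break it there. Separate the two new endpoints slightly, so that the two adjacent pieces of $b$ are unlinked. We obtain a basic system $\gamma^*$, defined up to homotopy.

In the cover, each line $hb$ is broken at $hq^*$. Call the points at which a line is broken its \emph{vertices}. If $b$ covers an arc, it has one vertex. Otherwise its vertices form a bi-infinite sequence running from $w$ to $u$. In either case they divide $J=(w,u)$ into subintervals, and the pieces of $b$ span these subintervals. In particular, the pieces are pairwise unlinked.

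\emph{Step 1. Any two lines of $\gamma$ give at most one linked pair of pieces.}

By (A) and its translates, a line with both ends in $J$ has them in the same subinterval. So an unbroken line is linked with at most one piece of $b$.

Now let $b'\neq b$ be a translate of $b$, with corresponding interval $J'=(w',u')$. By (B) and its translates, there are no vertices $v$ of $b$ and $v'$ of $b'$ such that
\begin{equation}\label{eq:forbidden}
w,\ w',\ v,\ v',\ u\quad\text{are in clockwise order.}
\end{equation}
The same holds with $b$ and $b'$ exchanged. Up to this exchange there are four cases.
\begin{enumerate}
\item $J$ and $J'$ are disjoint. Then no pieces are linked.
\item $J'\subset J$. By (A), $J'$ lies in one subinterval of $J$, and no pieces are linked.
\item The order is $w,w',u,u'$. By~\eqref{eq:forbidden}, in $(w',u)$ all vertices of $b'$ precede all vertices of $b$. So $w'$ and the vertices of $b'$ in $J$ lie in one subinterval, while the other vertices and $u'$ lie outside $J$. Exactly one pair of pieces is linked.
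\item The order is $w,u',w',u$. By (A), all vertices of both lines lie in $(w,u')\cup(w',u)$. By~\eqref{eq:forbidden}, those of $b$ come first in $(w,u')$ and last in $(w',u)$. So all ends and vertices of $b'$ lie in one subinterval of $J$, and no pieces are linked.
\end{enumerate}
It follows that a taut representative of $\gamma^*$, rejoined at $p^*$, is a taut representative of $\gamma$. Hence $\lambda(\gamma^*)=N$.

\emph{Step 2. One crossing can be moved to the boundary.}

The piece of $b$ that runs clockwise from $q^*$ spans a subinterval of $(q^*,u)$ containing $q$. The piece of $a$ that starts at $q$ ends either at $z$, or at $hq^*$ where $hb=a$. By (C), this end lies outside $(q^*,u)$. So these two pieces are linked, and they have adjacent ends.

Exchange the two corresponding endpoints on $\partial\Sigma$. This unlinks the pair and its translates, and affects no other pair. (The far ends of the two pieces are not exchanged as well. That would need a deck transformation that reverses a piece or interchanges the two, and such a transformation would have order two.) The resulting basic system has a taut representative with $N-1$ crossings.

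The endpoint of the active arc now lies between the two new endpoints. Attach a half-disc there, in which the new endpoints are joined across the start of the active arc. We obtain a system homotopic to $\gamma$ with $N$ crossings. It is therefore taut, and $a$ meets $b$ first.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sort}]
We induct on $N$, the case $N=0$ being clear. For existence, apply Lemma~\ref{lem:key}, peel, sort the peeled system, and put back the half-disc. The result has $N$ crossings, so it is taut, and it is sorted.

For uniqueness, two homotopic sorted systems have the same active arc and the same leading line $b$. Peeling either of them breaks each line $hb$ next to $hq$. So the peeled systems are homotopic, with the same order on their arcs. They are sorted, and by induction they have the same diagram. The first crossing is attached to this diagram in the same way in both cases.
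\end{proof}

\subsection{Classification of the Round Version: Cutting the Surface}\label{sec:round}

A core without strands has no point from which to start sorting. We will cut the surface open. For this we need a rule for the order in which the curves pass through the cut. We order lifts by their itineraries, in the manner of~\cite{BS,CL}, reading alternately forwards and backwards.

Let $\gamma$ be a basic system on a connected hyperbolic surface $\Sigma$. If $\Sigma$ is closed, let $Y$ be an essential simple closed curve. If $\Sigma$ has boundary, let $Y$ be a family of disjoint arcs that avoid the endpoints of $\gamma$ and cut $\Sigma$ into a disc; this case is needed only for the algorithm. Choose a positive side of each component of $Y$.

The lifts of $Y$, called \emph{walls}, divide $\tS$ into \emph{regions}, which are arranged in a tree. A line determines a path in this tree, through the walls linked with it. A component homotopic to $Y$ is assigned to the positive side. The \emph{exits} of a region are its walls and the endpoints of lines that lie in it.

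For a line through a wall $W$, let $f_1,f_2,\dots$ be its successive exits on the positive side of $W$, and let $e_1,e_2,\dots$ be those on the negative side. An observer crossing $W$ positively sees the exits of each region ahead, and of each region behind, in an order from left to right. Order the lines through $W$ lexicographically by
\[
f_1,\ e_1,\ f_2,\ e_2,\ \dots .
\]
This is a total order, since distinct lines have distinct ends, and it is equivariant.

When $Y$ is closed, the stabilizer of $W$ has finitely many orbits of lines through $W$, and it moves $f_1$ monotonically from one end of $W$ to the other. So in both cases the order is realized by finitely many points on $Y$, uniquely up to isotopy of $Y$. Joining these points as the lines prescribe gives a basic system $\gamma_Y$ on the surface cut along $Y$. Up to homotopy and diffeomorphism, it depends only on the homotopy classes of $\gamma$ and of the cooriented $Y$.

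\begin{lem}\label{lem:cut}
Every taut representative of $\gamma_Y$ glues up to a taut representative of $\gamma$.
\end{lem}

\begin{proof}
A line visits each region at most once, so it is embedded. Two lines with no common wall share at most one region, so they meet at most once.

Suppose that the common walls of two lines are $W_1,\dots,W_n$, in order. Looking along the lines from $W_1$ towards $W_n$, let $\epsilon_i$ record which of them is on the left at $W_i$. Let $\epsilon_0$ record the order of their distinct exits before $W_1$, and $\epsilon_{n+1}$ that of their distinct exits after $W_n$. The number of times that the lines cross is the number of changes in $\epsilon_0,\dots,\epsilon_{n+1}$.

Seen from $W_i$, the lines part after $i$ steps in one direction and after $n+1-i$ steps in the other. So $\epsilon_i=\epsilon_0$ if $2i<n+1$, and $\epsilon_i=\epsilon_{n+1}$ if $2i>n+1$. If $2i=n+1$, then $\epsilon_i$ equals one of these two values. Thus there is at most one change.
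\end{proof}

Let $C$ be a weighted core with $N$ crossings that fills a closed connected surface of positive genus. We define a finite nonempty set of taut diagrams of $C$, its \emph{candidates}. They inherit the weights of $C$.

\smallskip
\emph{Genus at least two.} A \emph{systole} is an essential free homotopy class of least length $\ell$. By Lemma~\ref{lem:length}, the set of systoles depends only on the homotopy class of $C$. A shortest essential closed walk in the dual graph of $C$ repeats no vertex. So the systoles are simple, and there are finitely many of them.

Choose a systole $Y$, a positive side, and one of the $\ell$ points of $Y$ used in forming $C_Y$. Read these points from left to right, beginning with the chosen one, first on the positive side and then on the negative side. Orient each arc of $C_Y$ away from its earlier endpoint, and order the arcs by these endpoints. A taut representative of $C_Y$ fills, because $C$ does. Sort it and glue it up. By Lemma~\ref{lem:cut} the result is taut, and its diagram is a candidate.

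\smallskip
\emph{Genus one.} Choose two components, with orientations, whose classes $v,v'$ satisfy $\det(v,v')>0$. There is a unique oriented basis of homology in which $v=(1,0)$ and $v'=(x,y)$ with $0\leq x<y$. Write each component as a primitive vector whose first nonzero entry is positive, and list these vectors lexicographically as $v_1,v_2,\dots$. The candidate is the diagram of the straight curves
\begin{equation}\label{eq:torus}
\{\xi\in\R^2/\Z^2:\ \det(v_i,\xi)\equiv(4N)^{-i}\bmod 1\}.
\end{equation}
They have no triple point. A triple point would make $A(4N)^{-i}+B(4N)^{-j}+E(4N)^{-k}$ an integer, where $i<j<k$ and $A,B,E$ are nonzero determinants of absolute value at most $N$. But this number has absolute value strictly between $0$ and $1$.

\smallskip
In both cases the \emph{set} of candidates is invariant under homotopy and diffeomorphism.

\subsection{The Canonical Diagrams}

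Take a connected weighted core diagram. Walk along its strands in order. If it has no strands, choose a directed edge and walk once around the component that starts with that edge. Then walk along the remaining components in the order in which they are first met, starting each at that crossing and leaving to the left. This orders the components, orients them, and gives each a first edge.

In the \emph{standard cable}, the curves replacing a closed component are placed from left to right in the lexicographic order of their triples. All extra crossings are placed on the first edge: the leftmost of the $|d|$ passes of a curve crosses over to the right, and then the kinks are added to the leftmost pass. The standard cable has ordered components with base points, and so it has a Gauss code, which we take to include the labels.

\begin{defn}\label{def:canonical}
A diagram is \emph{canonical} if each of its connected pieces is one of the following:
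\begin{enumerate}
\item a circle or a figure-eight;
\item the standard cable of a weighted core that has at least one strand and is sorted on its Carter surface;
\item for a weighted core filling a closed surface, the diagram with the lexicographically least Gauss code among the standard cables of its candidates, over all choices of directed edge.
\end{enumerate}
\end{defn}

\begin{proof}[Proof of Theorem~\ref{thm:main}, except for (2), and of Theorem~\ref{thm:pure}]
By Proposition~\ref{prop:unique}, tangles correspond bijectively to irreducible drawings. By Lemmas~\ref{lem:irreducible} and~\ref{lem:cable}, a connected piece of such a drawing is a circle, a figure-eight, or a filling weighted core up to homotopy and diffeomorphism. By Proposition~\ref{prop:sort} and the invariance of the set of candidates, each such piece yields exactly one canonical diagram, which represents it. Every connected canonical diagram arises in this way. This gives the bijection.

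A pure tangle is its own core, apart from the kinks, and a taut diagram fills its Carter surface. So Theorem~\ref{thm:pure} follows.

For (1), start with any diagram $D$, drawn on $\Sigma(D)$. Split off the contractible closed components as circles or figure-eights, and replace the rest by a cable. We call this a \emph{reduction step}. The new diagram $D'$ has no more crossings than $D$, by Lemma~\ref{lem:cable}. Also $\Sigma(D')$ is a descendant of $\Sigma(D)$, and by Lemma~\ref{lem:irreducible} it is a proper descendant unless $\Sigma(D)$ is irreducible. After at most $c(\Sigma(D))+1$ steps we therefore reach a cable on the irreducible drawing, without ever increasing the crossing number or the genus. The canonical diagram is a cable of a homotopic core with the same weights, so it has the same crossing number and genus.
\end{proof}

\subsection{The Running Time}

Surfaces are given by cell decompositions, and curves by walks. ``Polynomial'' refers to the total size of these data; the genus is not fixed. For closed surfaces of genus at least two we use known polynomial-time algorithms for three tasks:
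\begin{itemize}
\item testing contractibility and free homotopy of closed walks~\cite{EW};
\item finding the primitive root of a closed walk~\cite{DL};
\item homotoping a collection of closed curves to have the fewest crossings~\cite{CdM}; see also~\cite{Dub}.
\end{itemize}

\begin{lem}\label{lem:tighten}
The contractible closed components of a system, and a weighted core for the other components, can be computed in polynomial time.
\end{lem}

\begin{proof}
Kink numbers are found by testing the loops at the double points for contractibility. On a sphere there is nothing to do. On a torus, use homology classes and~\eqref{eq:torus}, with $N$ any positive bound for the determinants. On a closed surface of higher genus, use the algorithms above, noting that a basic system with the fewest crossings is taut.

On a surface with boundary, use a spanning tree to choose arcs $Y$ that cut it into a disc. Write the components as reduced words in $Y$, cyclically reduced if they are closed. Contractibility, roots and homotopy can be read from these words. The words also list the exits of the lines. Two periodic words that agree for the sum of their periods agree forever, so the order along $Y$ is computable in polynomial time. Draw $\gamma_Y$ with straight chords in general position, and apply Lemma~\ref{lem:cut}.
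\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
We go through the construction.

\emph{Reduction.} There are linearly many reduction steps, and none increases the size. Each takes polynomial time by Lemma~\ref{lem:tighten}.

\emph{Sorting.} Choose arcs that cut the surface into discs. The lines linked with $a$ correspond to the crossings along $a$. The left end of such a line is named by the reduced word of the path that follows $a$ from $q$ and then turns left along the line. This word is finite or eventually periodic, with a description of polynomial size. Two ends are compared at the first place where their words differ. In this way we find the nearest line and decide which case we are in. In the spiral case we compare the lines crossing $a$ with $g^ja$ for $j\leq 2N$. So we can find the leading line.

Drag that line along the active arc to its start, peel, and tighten by Lemma~\ref{lem:tighten}. By Lemma~\ref{lem:key}, the new system has one crossing fewer. It has two more endpoints, and it fills. So together with the boundary it gives a cell decomposition of linear size, which we use for the next step. Thus the sizes do not accumulate. The record of the $N$ peelings is the sorted diagram.

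\emph{Listing the systoles.} This is a variant of Thomassen's argument~\cite{Tho}. Fix one shortest path between each pair of vertices of the dual graph of $C$. An essential cycle of least length $\ell\geq2$ can be written as $ePe'P'$, where $e,e'$ are edges and $P,P'$ are paths of length less than $\ell/2$. Closed walks shorter than $\ell$ are contractible. So we may replace $P$ and $P'$ by the fixed paths, without changing the homotopy class or increasing the length.

Thus every systole is represented by a loop edge or by one of $O(N^2)$ explicit closed walks. Among these, keep the shortest that are simple and do not bound a disc. Repetitions do no harm.

\emph{Computing $C_Y$.} Let $Y$ be such a cycle. By Lemma~\ref{lem:length}, the lines of $C$ already pass through the correct sequences of walls. A component parallel to $Y$ is recognized by its word in the cut surface, and is moved to the positive side. Only the order along the walls has to be found, and two bounds suffice for this.

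First, two lines $m,m'$ have at most $\ell^2+1$ common walls. Otherwise there are common walls $W_i\ne W_j$, neither of them the last, at which the two lines cover the same pair of points of $Y\cap C$. Then some $g$ preserving $m$, and some $g'$ preserving $m'$, both carry $(W_i,W_{i+1})$ to $(W_j,W_{j+1})$. The element $g^{-1}g'$ preserves two distinct walls, so it is trivial. Thus $g\neq1$ preserves both lines, which is impossible.

Second, suppose that $m'$ crosses a wall $W$ more than $2N+1$ periods to the right of $m$. Then on each side of $W$, the first exit of $m'$ is strictly to the right of that of $m$. Otherwise all the translates of $m$ along $W$ that lie between them would cross $m'$ in that region. But an arc of the cut system passes through crossings at most $2N$ times.

By the second bound, only polynomially many pairs of lines, up to translation, need to be compared. By the first, a comparison examines $O(\ell^2)$ regions, where $\ell\leq2N$. In each region we compare the exits of two arcs, which start at most $2N+1$ periods apart by the second bound again. This is a comparison of reduced words of polynomial length in the cut surface. Finally, the required order is reached by sliding each point $O(N)$ times around $Y$. So $C_Y$ is computed in polynomial time.

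\emph{Conclusion.} There are polynomially many candidates, and each takes polynomial time to construct. This holds on the torus too, where the entries of the $v_i$ are polynomially bounded. It remains to form the standard cables and compare Gauss codes. To decide equivalence, compare the lists of codes of the connected pieces.
\end{proof}

\subsection{Flat Virtual Braids}

We use the following theorem of Hass and Scott~\cite[Theorem 2.2 and Corollary 2.3]{HS}; see also~\cite[Section 3]{Fre}. Suppose that no two components of a system of closed curves on a compact oriented surface are homotopic to powers of a common curve. Then the system can be carried to any homotopic system with the fewest crossings by isotopies, R3 moves, and R1 and R2 moves that remove crossings.

The same conclusion holds for the diagrams of a system of arcs and of a homotopic taut system. To see this, close up each arc through a new band attached at its endpoints. The closed curves satisfy the hypothesis, and the taut system stays taut. Both faces beside the edge in a band touch the boundary, so no move involves that edge. At the end, the arc across each band has been carried to an isotopic arc that meets the system once. These two arcs cross the same edge, because two faces of a taut system in the universal cover share at most one edge. So the curves can be cut open again throughout the sequence of moves.

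\begin{proof}[Proof of Theorem~\ref{thm:braids}]
The diagrams of braid words are the pure diagrams without directed cycles. Such a diagram determines its word up to the commutation relations.

It has no monogon face. A bigon face consists of two edges $x\to y$, and a triangular face of edges $x\to y\to z$ and $x\to z$. In both cases, the two edges leaving the first corner and the two edges entering the last corner are sides of the face. So no directed path leaves the set of corners and returns to it, and the corners can be made consecutive letters of the word. The R2 or R3 move on this face is then a defining relation of $F\!P_n$. Hence a move that does not add crossings takes a word for $\beta$ to a word for $\beta$.

The unframed canonical diagram is reached by repeatedly replacing a system of arcs by a homotopic taut one. Each replacement is a sequence of such moves, so the canonical diagram is a word for $\beta$. No R1 move occurs, so it is also the framed canonical diagram. The rest follows from Theorem~\ref{thm:main}.
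\end{proof}

\subsection{Examples}\label{sec:examples}

\begin{enumerate}
\item The braid $\sigma_{12}\sigma_{23}\cdots\sigma_{n-1,n}$ has $n-1$ crossings, but its canonical diagram in the sense of~\cite{Chu} has at least $2^{n-1}-1$. Indeed, the Wirtinger group of the descending diagram is free on the initial meridians $x_j$. The terminal meridians are $y_1=x_1$ and $y_{j+1}=y_j^{\mp1}x_{j+1}y_j^{\pm1}$, so $y_n$ has reduced length $2^n-1$. In an over-then-under diagram with $k$ crossings, $y_n$ is the conjugate of $x_n$ by a word of length at most $k$. Hence $2k+1\geq2^n-1$.

\item Three strands forming a triangle have two minimal diagrams, related by R3. The canonical one has the triangle on the right of the first strand. The disjoint union of $k$ such tangles has $2^k$ minimal diagrams.

\item The spiral case cannot be dropped from Definition~\ref{def:legal}. In the annulus $(\R/\Z)\times[0,1]$, take the arc with a lift $a$ shaped like a tent, from $(5/2,0)$ to $(0,0)$, and let $g$ be the unit translation. The nearest line is $ga$, but $a$ meets $g^2a$ first. The triangle formed by $a$, $ga$ and $g^2a$ lies on the left of $a$. It admits no R3 move, because two of its corners cover the same crossing.
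\end{enumerate}

\subsection{Remarks}

\begin{enumerate}
\item By Lemma~\ref{lem:irreducible} and Proposition~\ref{prop:unique}, two filling systems of essential curves on a closed surface differ by a mapping class exactly when they define the same unframed flat virtual link. So for such systems, the problem considered in~\cite{SV} can be solved in time polynomial in the genus as well as in the length. We have not tried to optimize the degree of the polynomial.

\item For connected pieces that contain a strand, canonical cores are characterized by a condition at each crossing. For pieces without strands, our definition also takes a lexicographic minimum over polynomially many choices. We do not know whether this last step can be replaced by a condition of the first kind.
\end{enumerate}

\end{document}
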